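# Magnetic rings beyond the symmetry threshold: sharp constant, uniqueness and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolbeault, Esteban, Laptev and Loss determined when constants optimize the magnetic interpolation inequality on the circle. We solve the problem in the whole complementary range, for every exponent $2<p<\infty$ and every flux. The optimizer is unique up to symmetries and nondegenerate, and the sharp constant is given by quadratures. We also classify all solutions of the Euler–Lagrange equation and prove stability with the optimal exponent for all parameters. The main step is that the period map of $-v''+\alpha v=|v|^{p-2}v$, with $v$ complex, is a diffeomorphism onto an explicit region.

## 1. Introduction

Let $\|\cdot\|_q$ be the $L^q$ norm on $\mathbb S^1=\mathbb R/2\pi\mathbb Z$ for the measure $d\sigma=ds/2\pi$. For $2<p<\infty$, $a\in[0,\frac12]$ and $\alpha>-a^2$, let $\mu=\mu_{a,p}(\alpha)$ be the best constant in
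$$\|\psi\|^2:=\|\psi'+ia\psi\|_2^2+\alpha\|\psi\|_2^2\ \ge\ \mu\,\|\psi\|_p^2,\qquad \psi\in H^1(\mathbb S^1;\mathbb C).\tag{1}$$
Every flux reduces to $a\in[0,\frac12]$ by a gauge change and conjugation. Suitably normalized, optimizers solve
$$-(\partial_s+ia)^2\psi+\alpha\psi=|\psi|^{p-2}\psi\quad\text{on }\mathbb S^1.\tag{2}$$
Set
$$\Delta=(p+2)a^2+(p-2)\alpha .$$

### 1.1. Known results

**Theorem A** (Dolbeault–Esteban–Laptev–Loss [1]). *Optimizers of (1) exist. If $\Delta\le1$, then $\mu=a^2+\alpha$ and the optimizers are the constants. If $\Delta>1$, then $\mu<a^2+\alpha$.*

This is still the general result recorded in [4] and in the 2025 survey [3]. For $\Delta>1$ it identifies neither the constant nor the optimizers. The only explicit constant listed in [3] for that range is the one of Galunov and Oleinik for $p=\infty$. For finite $p$, more is known in special cases.

- For $\alpha=0$, Nazarov and Shcheglova [2] proved that the phase integral is monotone, which singles out the optimal orbit. See [9, 10] for related results on homogeneous central forces.
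- For $a=0$ the problem is real, and uniqueness follows from the monotonicity of a period function [7, 8]. For $a=\frac12$, the constant equals that of a real Dirichlet problem [1].
- For $p=4$ the equation is the cubic one. Gallay and Hărăguş [5] parametrized its quasi-periodic solutions by period and Floquet exponent; see also [6].
- For $a=0$ and $\Delta=1$, Frank [11] proved stability with the optimal exponent 4.

In general, the orbits form a two-parameter family that scaling does not reduce, and the integrals are not elliptic. To my knowledge, uniqueness and nondegeneracy were not known in this case. A branch of nonconstant solutions was computed numerically in [1].

### 1.2. New results

Put
$$m=\frac p2+1>2,\qquad c=\frac2p=\frac1{m-1}.$$
Let $H$ be the second divided difference of $\rho\mapsto c\rho^m$:
$$H(x,y,z)=m\iint_{t_1,t_2\ge0,\ t_1+t_2\le1}\big(t_1x+t_2y+(1-t_1-t_2)z\big)^{m-2}\,dt_1dt_2 .$$
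For $0\le\rho_1<\rho_2$ and $\alpha\in\mathbb R$, define
$$h(\rho)=H(\rho_1,\rho_2,\rho)-\alpha,\qquad f(\rho)=(\rho-\rho_1)(\rho_2-\rho)\,h(\rho).$$
Equivalently, $f$ is the unique function of the form
$$f(\rho)=-\Lambda+E\rho+\alpha\rho^2-c\rho^m\tag{3}$$
that vanishes at $\rho_1$ and $\rho_2$. Note that $\Lambda=\rho_1\rho_2h(0)$. Let
$$D_\alpha=\{0<\rho_1<\rho_2:\ h(0)>0\},\qquad T=\int_{\rho_1}^{\rho_2}\frac{d\rho}{\sqrt f},\qquad \Theta=\sqrt\Lambda\int_{\rho_1}^{\rho_2}\frac{d\rho}{\rho\sqrt f}.$$

**Theorem 1 (sharp constant and uniqueness).** *Let $p>2$, $a\in[0,\frac12]$, $\alpha>-a^2$ and $\Delta>1$.*

*(i) There is exactly one pair $0\le\rho_1<\rho_2$ with $T=2\pi$ and*

- *$(\rho_1,\rho_2)\in D_\alpha$ and $\Theta=2\pi a$, if $0<a<\frac12$;*
- *$\rho_1>0$ and $h(0)=0$, if $a=0$;*
- *$\rho_1=0$ and $h(0)>0$, if $a=\frac12$.*

*For this pair,*
$$\mu_{a,p}(\alpha)=\left(\frac1{2\pi}\int_{\rho_1}^{\rho_2}\frac{\rho^{p/2}}{\sqrt{f(\rho)}}\,d\rho\right)^{1-2/p}.\tag{4}$$

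*(ii) Let $v_*$ be the solution of*
$$-v''+\alpha v=|v|^{p-2}v\tag{5}$$
*with $v_*(0)=\sqrt{\rho_2}$ and $v_*'(0)=i\sqrt{\rho_1h(0)}$, and let $\psi_*=e^{-ias}v_*$. Equality holds in (1) exactly for the functions $z\,\psi_*(\cdot-s_0)$ with $z\in\mathbb C$, $s_0\in\mathbb R$.*

*(iii) On $\{0<a<\frac12,\ \Delta>1\}$, the constant $\mu$ is real-analytic in $(a,\alpha,p)$. On this set $\min|\psi_*|$ decreases strictly with $a$, and $\max|\psi_*|$ increases strictly with $a$.*

Call two solutions *equivalent* if they differ by a translation and a constant phase. The nonzero solutions of (2) with constant modulus are the plane waves $((a+k)^2+\alpha)^{1/(p-2)}e^{iks}$, up to equivalence, where $k\in\mathbb Z$ and $(a+k)^2+\alpha>0$. The next theorem gives all the others.

**Theorem 2 (all solutions).** *Let $p>2$ and $a,\alpha\in\mathbb R$. The equivalence classes of solutions of (2) with nonconstant modulus are in bijection with the pairs of integers $(n,k)$ such that*
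$$n\ge1,\qquad -\frac n2<a+k\le\frac n2,\qquad (p+2)(a+k)^2+(p-2)\alpha>n^2 .$$
*For the solution of type $(n,k)$, the modulus has minimal period $2\pi/n$, and $\psi(s+2\pi/n)=e^{2\pi ik/n}\psi(s)$.*

*Each of these solutions is nondegenerate: the kernel of the linearization of (2) at $\psi$ is $\operatorname{span}_{\mathbb R}\{i\psi,\psi'\}$.*

Let $\mathcal O$ be the set of functions giving equality in (1), and let $d(\psi)=\inf_{\phi\in\mathcal O}\|\psi-\phi\|$.

**Theorem 3 (sharp stability).** *Let $p>2$, $a\in[0,\frac12]$ and $\alpha>-a^2$. Put $\gamma=2$ if $\Delta\ne1$ and $\gamma=4$ if $\Delta=1$. There is $\kappa=\kappa(a,\alpha,p)>0$ such that*
$$\|\psi\|^2-\mu\|\psi\|_p^2\ \ge\ \kappa\,\|\psi\|^{2-\gamma}\,d(\psi)^\gamma\qquad\text{for all }\psi\ne0 .$$
*In each case the inequality fails for every smaller exponent.*

These results rest on the following theorem.

**Theorem 4 (period map).** *For every $p>2$ and $\alpha\in\mathbb R$, the map $(T,\Theta)$ is a real-analytic diffeomorphism from $D_\alpha$ onto*
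$$\Sigma_\alpha=\{(T,\Theta):\ T>0,\ 0<\Theta<\pi,\ (p+2)\Theta^2+(p-2)\alpha T^2>4\pi^2\}.$$

The Jacobian of this map is a product of two contour integrals. One has a sign because $H$ is monotone. The other is controlled by the deformation $f\mapsto f-t(\rho-x)^2$, for a suitable point $x$. Along it, the second integral satisfies a linear differential equation whose source is a positive multiple of the first.

Apart from textbook facts, the proofs use only Theorem A and, for the case $\Delta=1$ of Theorem 3, two inequalities stated in Section 7. In Sections 2–5, $\alpha$ is an arbitrary real number.

## 2. Orbits and period integrals

The substitution $v=e^{ias}\psi$ turns (2) into (5) with the condition
$$v(s+2\pi)=e^{2\pi ia}v(s).\tag{6}$$
Equation (5) conserves
$$L=\operatorname{Im}(\bar vv'),\qquad E=|v'|^2-\alpha|v|^2+c|v|^p,$$
so its solutions are global. With $f$ as in (3) and $\Lambda=L^2$, the function $\rho=|v|^2$ satisfies
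$$\rho'^2=4f(\rho),\qquad \rho''=2f'(\rho).$$

**Lemma 5.** *Let $f$ have the form (3) with $\Lambda>0$, and suppose $f$ is positive somewhere on $(0,\infty)$. Then $f$ has exactly two positive zeros $\rho_1<\rho_2$. They are simple, and $(\rho_1,\rho_2)\in D_\alpha$.*

*Proof.* Since $f'''<0$, there are at most three positive zeros, counted with multiplicity. Since $f$ is negative near $0$ and near $\infty$, their number is even. There are at least two sign changes, hence exactly two simple zeros. Finally, $h(0)=\Lambda/(\rho_1\rho_2)>0$. ∎

By the implicit function theorem, $(E,L)$ with $L=\sqrt\Lambda$ are therefore global analytic coordinates on $D_\alpha$.

Let $v$ be a solution with $L\neq0$ and nonconstant modulus. Then $\rho$ oscillates between $\rho_1$ and $\rho_2$ with minimal period $T$. Since $(\arg v)'=L/\rho$,
$$v(s+T)=e^{i\vartheta}v(s),\qquad \vartheta=\operatorname{sgn}(L)\,\Theta .$$
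Up to equivalence, $v(0)=\sqrt{\rho_2}$ and $v'(0)=iL/\sqrt{\rho_2}$. Conversely, these data produce a solution with the prescribed $(E,L)$. So for each sign of $L$, the classes of such solutions are parametrized by $D_\alpha$.

The function $H$ is continuous on $[0,\infty)^3$, homogeneous of degree $m-2$, and strictly increasing in each variable. On $(0,\infty)^3$ it is analytic, with positive partial derivatives. Also
$$H(0,r,0)=c\,r^{m-2},\qquad H(r,r,0)=r^{m-2},\qquad H(r,r,r)=\tfrac m2r^{m-2}.\tag{7}$$
In particular $h$ is strictly increasing, and
$$c\rho_2^{m-2}-\alpha\le h(0)<h(\rho_2)\le\tfrac m2\rho_2^{m-2}-\alpha.\tag{8}$$

Substitute
$$\hat\rho(\tau)=\rho_1\cos^2\tfrac\tau2+\rho_2\sin^2\tfrac\tau2,\qquad \frac1{\tilde\rho(\tau)}=\frac{\cos^2\frac\tau2}{\rho_1}+\frac{\sin^2\frac\tau2}{\rho_2}$$
in the integrals for $T$ and $\Theta$ respectively. This gives
$$T=\int_0^\pi\frac{d\tau}{\sqrt{h(\hat\rho(\tau))}},\qquad \Theta=\int_0^\pi\sqrt{\frac{h(0)}{h(\tilde\rho(\tau))}}\,d\tau.\tag{9}$$
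Thus $0<\Theta<\pi$ on $D_\alpha$, and $T,\Theta$ are analytic there, jointly with $(\alpha,p)$. Moreover,
$$\partial_{\rho_1}T<0,\qquad \partial_{\rho_2}T<0\tag{10}$$
whenever $\rho_1>0$ and $h>0$ on $[\rho_1,\rho_2]$.

**Lemma 6.** *Fix $\alpha$. If $(\rho_1,\rho_2)\to(0,r)$ with $0\le r<\infty$, and $0\le h(0)\to0$, then $T\to\infty$.*

*Proof.* If $r=0$, then $h(\rho_2)\to0$, and $T\ge\pi/\sqrt{h(\rho_2)}$. If $r>0$, the limit of $h$ is
$$h_\infty(\rho)=H(0,r,\rho)-H(0,r,0)=c\rho\,\frac{r^{m-2}-\rho^{m-2}}{r-\rho},$$
which is $O(\rho)$ as $\rho\to0$. Hence $\int_0^\pi h_\infty(r\sin^2\frac\tau2)^{-1/2}d\tau=\infty$, and Fatou's lemma applies to (9). ∎

## 3. The Jacobian never vanishes

In this section $0<\rho_1<\rho_2$ and $h(0)\ge0$. Thus $\Lambda\geq 0$, and $\Lambda=0$ is allowed.

The function $f$ is holomorphic in $\operatorname{Re}\rho>0$. In a thin neighbourhood of $[\rho_1,\rho_2]$ with that segment removed, $\sqrt f$ has a single-valued branch. We take the branch that is positive on the lower edge of the segment. For odd $\nu\geq1$ and $G$ holomorphic near the segment, put
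$$I_\nu(G)=\frac12\oint G\,f^{-\nu/2}\,d\rho,\qquad M(G)=I_3(G),$$
where the contour encircles the segment counterclockwise.

Then $I_1(G)=\int_{\rho_1}^{\rho_2}Gf^{-1/2}d\rho$. The contour can be held fixed under small changes of the coefficients of $f$, so we may differentiate under the integral sign. Exact differentials integrate to zero, so
$$M(f')=0,\qquad \tfrac32I_5(Gf')=M(G').\tag{11}$$
For a real affine function $G$, the period associated with $f+\varepsilon G$ satisfies
$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}T=-\frac12M(G).\tag{12}$$
In particular $M(G)$ is real.

**Lemma 7.** *For every $x\in(\rho_1,\rho_2)$ we have $M(\rho-x)>0$.*

*Proof.* The zeros of $f+\varepsilon(\rho-x)$ move with initial velocities $-(\rho_j-x)/f'(\rho_j)$, $j=1,2$. Both are positive, and $\alpha$ is unchanged. Apply (10) and (12). ∎

The power $\rho^m$ cancels in
$$g:=mf-\rho f'=-m\Lambda+(m-1)E\rho+(m-2)\alpha\rho^2.\tag{13}$$
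Since $g(\rho_j)=-\rho_jf'(\rho_j)$, we have $g(\rho_1)<0<g(\rho_2)$. Hence
$$g(\rho)=(\rho-x)\,\ell(\rho),$$
where $x\in(\rho_1,\rho_2)$ and $\ell$ is affine and positive on $[\rho_1,\rho_2]$. Moreover $\ell(0)=m\Lambda/x\ge0$. From now on, $x$ denotes this point.

**Lemma 8 (key inequality).** $M(\ell)<0$.

*Proof.* **Step 1: the deformation.** For $t\ge0$ let
$$f_t=f-t(\rho-x)^2 .$$
This has the form (3) with coefficients $\Lambda+tx^2$, $E+2tx$ and $\alpha-t$, and $f_t(x)=f(x)>0$. By Lemma 5 for $t>0$, and by assumption for $t=0$, it has exactly two positive zeros. They are simple, lie on either side of $x$, and depend smoothly on $t\geq 0$. Write $M_t$ and $I_{\nu,t}$ for the corresponding integrals.

We have
$$mf_t-\rho f_t'=(\rho-x)\,\ell_t,\qquad \ell_t=\ell+t\big(mx-(m-2)\rho\big).\tag{14}$$
In particular,
$$\lambda(t):=\ell_t(x)=\ell(x)+2xt>0,\qquad \ell_t(0)=\ell(0)+mxt\ge0 .$$

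**Step 2: a differential identity.** Let $Z(t)=M_t(\ell_t)$. Then
$$Z'=M_t\big(mx-(m-2)\rho\big)+\tfrac32I_{5,t}\big((\rho-x)^2\ell_t\big).$$
By (14) and (11), the last term equals
$$\tfrac32I_{5,t}\big(m(\rho-x)f_t-\rho(\rho-x)f_t'\big)=\tfrac{3m}2M_t(\rho-x)-M_t(2\rho-x).$$
Adding the terms gives
$$Z'=x\,M_t(1)+\tfrac m2M_t(\rho-x).$$
Since $\ell_t$ is affine, $\ell_t=\lambda+(\lambda-\ell_t(0))(\rho-x)/x$. Hence
$$x\,M_t(1)=\frac x\lambda Z-\Big(1-\frac{\ell_t(0)}\lambda\Big)M_t(\rho-x).$$
Using $\lambda'=2x$, we obtain
$$\frac d{dt}\,\frac{Z}{\sqrt\lambda}=\frac1{\sqrt\lambda}\left(\frac m2-1+\frac{\ell_t(0)}{\lambda}\right)M_t(\rho-x).\tag{15}$$
The right side is positive, by Lemma 7 and $m>2$.

**Step 3: the limit $t\to\infty$.** Put $\rho=x+y/\sqrt t$ and $R=2\sqrt{f(x)}$. Uniformly on the complex disc $|y|\le R$,
$$F_t(y):=f_t\big(x+y/\sqrt t\big)\to f(x)-y^2,\qquad \frac{\ell_t(x+y/\sqrt t)}{\sqrt{t\lambda(t)}}\to\sqrt{2x}.$$
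For large $t$, Rouché's theorem shows that $F_t$ has exactly two zeros in the disc. They are the two real ones, because $F_t(0)>0>F_t(\pm R)$. So we may use $|y|=R$ as the contour, and
$$\frac{Z(t)}{\sqrt{\lambda(t)}}\ \longrightarrow\ \frac{\sqrt{2x}}2\oint_{|y|=R}\big(f(x)-y^2\big)^{-3/2}dy=0 .$$
The integral vanishes because its integrand is holomorphic for $|y|\ge R$ and is $O(|y|^{-3})$ at infinity.

Thus $Z/\sqrt\lambda$ increases strictly to $0$, and $M(\ell)=Z(0)<0$. ∎

**Proposition 9.** *On $D_\alpha$,*
$$\det\frac{\partial(T,\Theta)}{\partial(E,L)}=-\frac1{2m}\,M(\rho-x)\,M(\ell)>0 .$$

*Proof.* Write $M_0=M(1)$ and $M_1=M(\rho)$. Differentiating $T=I_1(1)$ and $\Theta=L\,I_1(1/\rho)$ gives
$$T_E=-\tfrac12M_1,\qquad T_L=LM_0,\qquad \Theta_E=-\tfrac L2M_0,$$
and
$$\Theta_L=M\Big(\frac{f+L^2}\rho\Big)=M\big(E+\alpha\rho-c\rho^{m-1}\big)=\frac{(m-1)EM_0+(m-2)\alpha M_1}{m}.$$
In the last step we subtracted $M(f')/m=0$. The determinant is therefore
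$$-\frac1{2m}\Big(-mL^2M_0^2+(m-1)EM_0M_1+(m-2)\alpha M_1^2\Big).$$
The bracket is the degree-two homogenization of the polynomial (13), evaluated at $(M_0,M_1)$. Since $g=(\rho-x)\ell$, it equals $M(\rho-x)M(\ell)$. Lemmas 7 and 8 give the sign. ∎

## 4. Proof of Theorem 4

By Proposition 9, $\Phi=(T,\Theta)$ is a local analytic diffeomorphism from $D_\alpha$ into $U=(0,\infty)\times(0,\pi)$. Split $U$ into $\Sigma_\alpha$, $\Gamma$ and $\Sigma^-$, according to whether
$$(p+2)\Theta^2+(p-2)\alpha T^2-4\pi^2$$
is positive, zero or negative.

**Step 1: topology.** The function
$$\theta(T)=\left(\frac{(4\pi^2-(p-2)\alpha T^2)_+}{p+2}\right)^{1/2}$$
is continuous and monotone, with $0<\theta(0)<\pi$. We have
$$\Sigma_\alpha=\{\theta(T)<\Theta<\pi\},\qquad \Sigma^-=\{0<\Theta<\min(\theta(T),\pi)\}.$$
Each is the region between two continuous graphs over a nonempty interval, so each is connected and simply connected.

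The set $D_\alpha$ is connected too. In the variables $r=\rho_1/\rho_2\in(0,1)$ and $\rho_2>0$, it is given by $\rho_2^{m-2}>\alpha/H(r,1,0)$.

**Step 2: properness away from $\Gamma$.** We claim that if $z_j\in D_\alpha$ and $\Phi(z_j)$ converges to a point of $U\setminus\Gamma$, then a subsequence of $z_j$ converges in $D_\alpha$.

Since $T\le\pi/\sqrt{h(0)}$, (8) shows that $\rho_2$ stays bounded. Pass to a subsequence with $z_j\to(r_1,r_2)$, $0\le r_1\le r_2$. Then $h\to h_\infty$ locally uniformly on $[0,\infty)$, where $h_\infty$ is strictly increasing and $h_\infty(0)\ge0$. If $(r_1,r_2)\notin D_\alpha$, one of four cases occurs.

- If $r_1=0$ and $h_\infty(0)=0$, then $T\to\infty$ by Lemma 6.
- If $r_1=0$ and $h_\infty(0)>0$, then $\tilde\rho(\tau)\to0$ for each $\tau<\pi$. So $\Theta\to\pi$ by (9) and dominated convergence.
- If $r_1>0$ and $h_\infty(0)=0$, then $\Theta\le\pi\sqrt{h(0)/h(\rho_1)}\to0$.
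- If $r_1=r_2=r>0$ and $h_\infty(0)>0$, then (7) and (9) give
$$T^2\to\frac{\pi^2}{\frac m2r^{m-2}-\alpha},\qquad \Theta^2\to\frac{\pi^2(r^{m-2}-\alpha)}{\frac m2r^{m-2}-\alpha}.$$
Since $p+2=2m$ and $p-2=2m-4$, the limit lies on $\Gamma$.

Each case contradicts the hypothesis, which proves the claim.

**Step 3: the image lies in $\Sigma_\alpha$.** The set $\Phi(D_\alpha)\cap\Sigma^-$ is open, and by Step 2 it is closed in $\Sigma^-$. So it is empty or all of $\Sigma^-$.

The origin is a limit point of $\Sigma^-$, but not of $\Phi(D_\alpha)$. Indeed, if $T\to0$, then $\rho_2\to\infty$, by (8) and $T\ge\pi/\sqrt{h(\rho_2)}$. Then (8) and (9) give
$$\liminf\Theta\ge\liminf\pi\sqrt{h(0)/h(\rho_2)}\ge\pi\sqrt{2c/m}>0.$$
Hence $\Phi(D_\alpha)$ does not meet $\Sigma^-$. It does not meet $\Gamma$ either, because it is open and $\Gamma\subset\overline{\Sigma^-}$.

**Step 4: conclusion.** The map $\Phi:D_\alpha\to\Sigma_\alpha$ is a proper local diffeomorphism, hence a covering. Its domain is connected and its target is simply connected, so it is bijective. ∎

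## 5. Proof of Theorem 2

### 5.1. Real orbits

If $L=0$, then $v$ is real up to a constant phase, and $v'^2=E+\alpha v^2-c|v|^p$. For $E=0$, the solution is zero or homoclinic. The solutions with nonconstant periodic modulus form two families.

**(a) Sign-changing solutions: $E>0$.** These correspond exactly to $\rho_1=0$ and $h(0)=c\rho_2^{m-2}-\alpha>0$. The energy $E=\rho_2h(0)$ has positive derivative in $\rho_2$. The modulus has minimal period $T$, and $v(s+T)=-v(s)$. We set $\vartheta=\pi$. By (9),
$$T=\int_0^\pi\big(\rho_2^{m-2}H(0,1,\sin^2\tfrac\tau2)-\alpha\big)^{-1/2}d\tau .$$
Thus $T_E<0$, and $T\to0$ as $E\to\infty$. As $E\downarrow0$, we have $T\to\pi/\sqrt{-\alpha}$ if $\alpha<0$, and $T\to\infty$ if $\alpha\ge0$ by Lemma 6. So each $T>0$ with $\pi^2+\alpha T^2>0$ occurs exactly once, and no other value occurs.

**(b) Positive solutions: $\alpha>0$ and $E_0<E<0$**, where $E_0=\min_{\rho>0}(c\rho^{m-1}-\alpha\rho)$. These correspond exactly to $\rho_1>0$ and $h(0)=0$. We set $\vartheta=0$.

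Now $\ell(0)=0$, so $\ell$ is a positive multiple of $\rho$. Lemma 8 gives $T_E=-\frac12M(\rho)>0$, which recovers the monotonicity of [7, 8]. As $E\downarrow E_0$, both zeros tend to $\alpha^{1/(m-2)}$, and $T\to2\pi/\sqrt{(p-2)\alpha}$. As $E\uparrow0$, Lemma 6 gives $T\to\infty$. So each $T>0$ with $(p-2)\alpha T^2>4\pi^2$ occurs exactly once, and no other value occurs.

### 5.2. Classification

Combine (a) and (b) with Theorem 4, applied for both signs of $L$. The classes of solutions of (5) with nonconstant periodic modulus are then in bijection with
$$\{(T,\vartheta):\ T>0,\ -\pi<\vartheta\le\pi,\ (p+2)\vartheta^2+(p-2)\alpha T^2>4\pi^2\}.\tag{16}$$
Here $T$ is the minimal period of $|v|$, and $v(s+T)=e^{i\vartheta}v(s)$.

Condition (6) holds exactly when $T=2\pi/n$ and $n\vartheta=2\pi(a+k)$ for integers $n\ge1$ and $k$. Substituting into (16) gives the classification in Theorem 2.

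### 5.3. Nondegeneracy

The map $z\mapsto|z|^{p-2}z$ is $C^1$ on $\mathbb C\cong\mathbb R^2$, so solutions of (5) are $C^1$ functions of their initial data. The linearized equation is
$$-w''+\alpha w=|v|^{p-2}w+(p-2)|v|^{p-4}\operatorname{Re}(\bar vw)\,v,\tag{17}$$
where the last term is $0$ at zeros of $v$. The functions $iv$ and $v'$ solve (17) and satisfy (6). They are independent over $\mathbb R$ because $|v|$ is not constant. We must show that they span all such solutions.

**Case $L\neq0$.** Consider the family $v(s;E,L)$ normalized as in Section 2. The differentials of the conserved quantities $(E,L)$ take the values $(0,0)$, $(0,0)$, $(1,0)$, $(0,1)$ on $iv$, $v'$, $\partial_Ev$, $\partial_Lv$. So these four functions form a real basis of solutions of (17).

Let a dot denote differentiation in a nonzero direction of the $(E,L)$ plane. Differentiating $v(s+nT)=e^{in\vartheta}v(s)$ gives
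$$\dot v(s+2\pi)-e^{2\pi ia}\dot v(s)=n\,e^{2\pi ia}\big(\dot\vartheta\,iv(s)-\dot T\,v'(s)\big).\tag{18}$$
By Proposition 9, $(\dot T,\dot\vartheta)\ne(0,0)$. So $\dot v$ does not satisfy (6), as required.

**Case $L=0$.** Take $v$ real and even, with $v(0)=\sqrt{\rho_2}$. Here $e^{2\pi ia}=\pm1$, so (17) and (6) split into real and imaginary parts.

The real solutions of (17) are spanned by $v'$ and $\partial_Ev$. The latter violates (6), by (18) and $T_E\ne0$.

The imaginary part solves
$$-y''+\alpha y=Vy,\qquad V=|v|^{p-2}.$$
One solution is $v$. It suffices to show that the odd solution $y$ with $y'(0)=1$ is unbounded. Up to the first zero of $v$,
$$y(s)=v(0)\,v(s)\int_0^sv^{-2}.$$
This settles case (b).

In case (a), we have $v>0$, $y>0$ and $V'<0$ on $(0,T/2)$, and $v(T/2)=0$. Integrating the identity $\big(v'y'+(V-\alpha)vy\big)'=V'vy$ gives
$$v'(T/2)\,y'(T/2)=\int_0^{T/2}V'vy\,ds<0 .$$
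The monodromy matrix over the period $T$ has determinant $1$ and eigenvalue $-1$. If $y$ were bounded, this matrix could not be a nontrivial Jordan block, so it would be $-I$. Then $y(T-s)=-y(-s)=y(s)$, which gives $y'(T/2)=0$, a contradiction. ∎

## 6. Proof of Theorem 1

We eliminate the phase as in [1, 2]. For a positive $u\in H^1(\mathbb S^1)$, let $J(u)=\int u^{-2}d\sigma$. If $\psi=ue^{i\chi}$ with $\chi$ real and periodic, expanding the square below gives
$$\|\psi\|^2=\|u'\|_2^2+\frac{a^2}{J(u)}+\alpha\|u\|_2^2+\mathcal R,\qquad \mathcal R=\int u^2\Big(\chi'+a-\frac{a}{J(u)\,u^2}\Big)^2d\sigma.\tag{19}$$
Every such $u$ admits a periodic $\chi$ with $\mathcal R=0$. We call the resulting $\psi$ a *lift* of $u$.

**Parts (i) and (ii).** Since $\Delta>1$, the point $(2\pi,2\pi a)$ belongs to (16). Existence and uniqueness of the pair $(\rho_1,\rho_2)$ follow from Theorem 4 and Section 5.1. The function $\psi_*$ is the solution of type $(1,0)$.

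Let $\psi$ be any optimizer, normalized to solve (2); one exists by Theorem A. Plane waves have quotient $\|\psi\|^2/\|\psi\|_p^2=(a+k)^2+\alpha\ge a^2+\alpha>\mu$. So $\psi$ has some type $(n,k)$.

Put $u=|\psi|$ and $\tilde u(s)=u(s/n)$. Then $\tilde u$ is $2\pi$-periodic, has the same distribution as $u$, and satisfies $\|\tilde u'\|_2=\|u'\|_2/n\neq0$. Suppose that $n\ge2$.

- If $|a+k|<n/2$, then $u>0$. Integrating $(\arg v)'=L/u^2$ gives $L\,J(u)=a+k$. Hence
$$\|\psi\|^2=\|u'\|_2^2+\frac{(a+k)^2}{J(u)}+\alpha\|u\|_2^2 .$$
Since $|a+k|\ge a$, a lift of $\tilde u$ has a strictly smaller quotient.
- If $a+k=n/2$, then $v$ is real up to a phase, and $\|\psi\|^2=\|u'\|_2^2+\alpha\|u\|_2^2$. Translate $\tilde u$ so that it vanishes at $\pm\pi$. Then $e^{-ias}\tilde u(s)$, $|s|\le\pi$, belongs to $H^1(\mathbb S^1)$ and has a strictly smaller quotient.

Both cases contradict optimality, so $n=1$. The condition $-\frac12<a+k\le\frac12$ then forces $k=0$. This proves (ii).

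Testing (2) against $\psi_*$ gives $\|\psi_*\|^2=\|\psi_*\|_p^p$, so $\mu=\|\psi_*\|_p^{p-2}$. On each half-period $|ds|=|d\rho|/(2\sqrt f)$, and (4) follows.

**Part (iii).** By Proposition 9 and the analytic implicit function theorem, $(\rho_1,\rho_2)$ is analytic in $(a,\alpha,p)$. So is (4), after the substitution $\rho=\hat\rho(\tau)$.

Fix $\alpha$ and $p$. The vector $(\partial_a\rho_1,\partial_a\rho_2)$ is nonzero because $\Theta=2\pi a$. Since $T\equiv2\pi$, (10) shows that its entries are nonzero and have opposite signs. These signs are constant on the interval of admissible $a$, whose right endpoint is $\frac12$.

As in Section 4, $T=2\pi$ implies that $h(0)\le\frac14$ and that $\rho_2$ is bounded. If $\rho_1$ were increasing, $h(\rho_1)-h(0)$ would stay bounded away from zero as $a\uparrow\frac12$. Then $\Theta\le\pi\sqrt{h(0)/h(\rho_1)}$ could not tend to $\pi$. Hence $\partial_a\rho_1<0<\partial_a\rho_2$. Since $\rho_1=\min|\psi_*|^2$ and $\rho_2=\max|\psi_*|^2$, this proves (iii). ∎

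**A parametric formula.** The graph of $\mu$ can be written without solving any equation. For $0<r<1$ and $\beta<H(r,1,0)$, compute $T$, $\Theta$ and $P=\int_r^1\rho^{p/2}f^{-1/2}d\rho$ with $(\rho_1,\rho_2,\alpha)$ replaced by $(r,1,\beta)$. Then
$$a=\frac\Theta{2\pi},\qquad \alpha=\beta\Big(\frac T{2\pi}\Big)^2,\qquad \mu=\Big(\frac T{2\pi}\Big)^2\Big(\frac PT\Big)^{1-2/p}$$
parametrizes bijectively the graph of $\mu$ over $\{0<a<\frac12,\ \Delta>1\}$.

Indeed, the scaling $(\rho_1,\rho_2,\alpha)\mapsto(b\rho_1,b\rho_2,b^{m-2}\alpha)$ fixes $\Theta$ and multiplies both $T^{-2}$ and $(P/T)^{1-2/p}$ by $b^{m-2}$. Each scaling orbit has exactly one point with $\rho_2=1$ and exactly one with $T=2\pi$.

Theorem 1 also settles the equality case of the Keller–Lieb–Thirring inequality of [1].

**Corollary 10.** *Under the hypotheses of Theorem 1, let $q=p/(p-2)$, and let $\varphi\ge0$ satisfy $\|\varphi\|_q=\mu_{a,p}(\alpha)$. Then*
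$$\lambda_1\big(-(\partial_s+ia)^2-\varphi\big)\ge-\alpha,$$
*with equality if and only if $\varphi$ is a translate of $|\psi_*|^{p-2}$.*

*Proof.* For a ground state $\psi$, Hölder's inequality gives
$$(\lambda_1+\alpha)\|\psi\|_2^2=\|\psi\|^2-\int\varphi|\psi|^2d\sigma\ge\|\psi\|^2-\mu\|\psi\|_p^2\ge0 .$$
Equality forces $\psi\in\mathcal O$ and $\varphi$ proportional to $|\psi|^{p-2}$. The factor is fixed by $\||\psi_*|^{p-2}\|_q=\mu$. Conversely, for $\varphi=|\psi_*|^{p-2}$, equation (2) shows that $-\alpha$ is an eigenvalue. ∎

## 7. Proof of Theorem 3

We follow the compactness scheme of Bianchi and Egnell [13], so $\kappa$ is not explicit. Write $\delta(\psi)=\|\psi\|^2-\mu\|\psi\|_p^2$. If $\Delta\le1$, let $\psi_*$ be the constant solution $(a^2+\alpha)^{1/(p-2)}$. In all cases
$$\mathcal O=\{z\psi_*(\cdot-s_0)\},\qquad \mu=\|\psi_*\|_p^{p-2}.$$
The norm $\|\cdot\|$ is equivalent to the $H^1$ norm. Orthogonality below refers to its real inner product $\langle\cdot,\cdot\rangle$.

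**Reduction to a local estimate.** Suppose that $\|\psi_j\|=1$ and $\delta(\psi_j)/d(\psi_j)^\gamma\to0$. Then $\delta(\psi_j)\to0$. By the compact embedding into $L^p$ and (1), a subsequence converges weakly to an optimizer of norm $1$, and hence strongly.

The distance to $\mathcal O$ is attained. After applying symmetries and rescaling, we may assume that
$$\psi_j=\psi_*+w_j,\qquad d(\psi_j)=\|w_j\|\to0,\qquad w_j\perp N:=\operatorname{span}_{\mathbb R}\{\psi_*,i\psi_*,\psi_*'\}.$$
It suffices to prove $d(\psi_j)^\gamma\le C\,\delta(\psi_j)$ for large $j$.

**Case $\Delta\ne1$.** The kernel of the linearization of (2) at $\psi_*$ lies in $N$. For $\Delta>1$ this is Theorem 2. For $\Delta<1$, a kernel element $\xi+i\eta$ satisfies
$$-\xi''+2a\eta'=(p-2)(a^2+\alpha)\xi,\qquad \eta''+2a\xi'=0 .$$
So $\xi$ has mean zero, $\eta'=-2a\xi$, and $-\xi''=\Delta\cdot\xi$. As $\Delta<1$, it follows that $\xi=0$ and $\eta$ is constant.

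The functional $\delta$ is $C^2$ near $\psi_*$. By (2), $w\perp\psi_*$ means that $\int|\psi_*|^{p-2}\operatorname{Re}(\bar\psi_*w)\,d\sigma=0$. For such $w$,
$$\delta(\psi_*+w)=B(w,w)+o(\|w\|^2),$$
where $B$ is the symmetric real bilinear form with
$$B(w,w)=\|w\|^2-\int\Big(|\psi_*|^{p-2}|w|^2+(p-2)|\psi_*|^{p-4}\big(\operatorname{Re}\bar\psi_*w\big)^2\Big)d\sigma .$$
Hence $B\ge0$ on $\psi_*^\perp$. Also $B(\psi_*,\cdot)=(2-p)\langle\psi_*,\cdot\rangle$.

Consequently, if $w\perp N$ and $B(w,w)=0$, then $B(w,\cdot)$ vanishes on the whole space. So $w$ is in the kernel, and $w=0$. Since $B$ is a compact perturbation of the inner product, it is coercive on $N^\perp$. This gives the estimate with $\gamma=2$.

**Case $\Delta=1$.** Here $\mu=a^2+\alpha=(1-4a^2)/(p-2)$, so $a<\frac12$. We use two known inequalities for positive $u\in H^1(\mathbb S^1)$. The first is due to Exner, Harrell and Loss [12] (see also [1, 4]):
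$$\|u'\|_2^2+\frac1{4J(u)}\ge\frac14\|u\|_2^2 .$$
The second follows from Frank's theorem [11, Theorem 1] by rescaling: for some $c_p>0$,
$$\|u'\|_2^2+\frac{\|u\|_2^2-\|u\|_p^2}{p-2}\ \ge\ c_p\,\frac{\|u'\|_2^4}{\|u'\|_2^2+\|u\|_2^2}.$$

A function $\psi$ close to the constant $\psi_*$ can be written as $ue^{i\chi}$, with $u-\psi_*$ and $\chi$ periodic and small in $H^1$. By (19) and the two inequalities,
$$\delta(\psi)\ge(1-4a^2)\Big(\|u'\|_2^2+\frac{\|u\|_2^2-\|u\|_p^2}{p-2}\Big)+\mathcal R\ \ge\ C^{-1}\|u'\|_2^4+\mathcal R .$$
The function $1-u^{-2}/J(u)$ has mean zero, so its $L^2$ norm is at most $C\|u'\|_2$. Therefore $\|\chi'\|_2\le C(\sqrt{\mathcal R}+\|u'\|_2)$, and by Poincaré's inequality
$$d(\psi)\le C\|\psi'\|_2\le C\big(\sqrt{\mathcal R}+\|u'\|_2\big).$$
Since $\mathcal R$ is bounded, $d(\psi)^4\le C\delta(\psi)$.

**Optimality of the exponents.** Both $\delta$ and its derivative vanish on $\mathcal O\setminus\{0\}$. Hence $\delta\le Cd^2$ near $\psi_*$, and no exponent below 2 is possible.

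If $\Delta=1$, let $\psi_\varepsilon$ be a lift of $u_\varepsilon=1+\varepsilon\cos s$. By (19), $\delta(\psi_\varepsilon)$ is a smooth even function of $\varepsilon$. We have
$$J(u_\varepsilon)=1+\tfrac32\varepsilon^2+O(\varepsilon^4),\qquad \|u_\varepsilon\|_p^2=1+\tfrac{p-1}2\varepsilon^2+O(\varepsilon^4),$$
and so
$$\delta(\psi_\varepsilon)=\tfrac12(1-\Delta)\varepsilon^2+O(\varepsilon^4)=O(\varepsilon^4).$$
On the other hand, $d(\psi_\varepsilon)\ge C^{-1}\|\psi_\varepsilon'\|_2\ge C^{-1}|\varepsilon|/\sqrt2$. So no exponent below 4 is possible. ∎
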